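\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lspan}{span}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Fin}{\mathfrak{F}}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\duality}[1]{\left\langle{#1}\right\rangle}
\newcommand{\lipfree}[1]{\mathcal{F}({#1})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Normal functionals on Lipschitz spaces: a short proof]{A short proof that normal functionals on Lipschitz spaces are weak$^\ast$ continuous}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be a pointed metric space. Answering a question of Weaver, Aliaga and Perneck\'a showed that a functional on $\mathrm{Lip}_0(M)$ is weak$^*$ continuous as soon as it preserves limits of bounded monotone nets. We give a short and elementary proof of their theorem. It uses one decreasing sequence, in which every other term is the distance to a finite set, and one application of the Hahn-Banach theorem.
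\end{abstract}

\maketitle

\section{Introduction}

Let $(M,d)$ be a metric space in which a base point $0$ has been fixed. We write $\Lip_0(M)$ for the Banach space of Lipschitz functions $f\colon M\to\RR$ with $f(0)=0$, normed by the best Lipschitz constant $\norm{f}_L$. Each $x\in M$ defines a functional $\delta(x)\colon f\mapsto f(x)$, and the subspace
$$
\lipfree{M}=\overline{\lspan}\,\{\delta(x):x\in M\}\subset\Lip_0(M)^*
$$
is called the \emph{Lipschitz-free space} over $M$. It is a predual of $\Lip_0(M)$, and the term weak$^*$ will always refer to it. Thus the weak$^*$ continuous functionals on $\Lip_0(M)$ are exactly the elements of $\lipfree{M}$. We refer to \cite{Weaver2} for background.

Finite combinations of evaluations preserve pointwise limits. By approximation, every element of $\lipfree{M}$ preserves pointwise limits of norm-bounded nets. Borrowing a term from the theory of von Neumann algebras, Weaver \cite{Weaver} singled out the functionals that do so along monotone nets.

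\begin{definition}
We call $\phi\in\Lip_0(M)^*$ \emph{normal} if $\duality{f_i,\phi}\to\duality{f,\phi}$ whenever $(f_i)$ is a norm-bounded monotone net in $\Lip_0(M)$ with pointwise limit $f$.
\end{definition}

Weaver asked whether all normal functionals belong to $\lipfree{M}$ \cite[p.~37]{Weaver}, and later proved that the positive ones do \cite[Theorem~2.3]{Weaver_2018}. The general case is due to Aliaga and Perneck\'a.

\begin{theorem}[{\cite[Theorem~2]{AP}}]
\label{th:normal}
For any pointed metric space $M$, a functional in $\Lip_0(M)^*$ is normal if and only if it is weak$^*$ continuous.
\end{theorem}

\noindent The statement in \cite{AP} assumes that $M$ is complete. This makes no essential difference, and completeness plays no role below.

The proof in \cite{AP} first reduces the problem to functionals that live on an annulus, by extending a series decomposition of Kalton \cite{Kalton}. It then builds a net that decreases to $0$ and witnesses the failure of normality. The construction is an induction over all finite subsets of an annulus, and each step needs a further argument by contradiction, based on a lemma from \cite{CCGMR} about disjointly supported sequences. Albiac, Ansorena, C\'uth and Doucha \cite[Section~6]{AACD} observed that the series decomposition can be avoided by passing to a bounded metric space, and they refer to \cite{AP} for the remainder of the argument. We know of no other proof.

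The purpose of this note is to prove Theorem~\ref{th:normal} without any of these steps. The main difference is that we do not try to make our functions decrease to $0$. A normal functional has to converge along \emph{every} decreasing sequence of non-negative functions in the unit ball, whatever its limit may be, so it is enough to find one such sequence along which the functional oscillates. This takes only countably many choices, even when $M$ is unbounded or nonseparable.

Several ingredients come from earlier work. Weaver's proof for positive functionals compares a convergent net with a monotone envelope. Our envelopes are the distance functions $d(\cdot,A)$, that is, the largest $1$-Lipschitz extensions, in the sense of McShane \cite{McShane}, of the zero function on $A$. Indexing by finite subsets of $M$, passing to positive and negative parts, and using normality to modify a function while nearly preserving the value of the functional are all devices found in \cite{AP}. Lemma~\ref{lm:key} below is analogous to the classical fact that an order bounded, order continuous functional on a vector lattice has an order continuous modulus \cite[Section~1.4]{AB}, although we do not use that fact and do not assume order boundedness. The final duality step is standard. Our contribution is the interlacing \eqref{eq:chain}, which takes the place of positivity in Weaver's argument.

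In Section~\ref{sec:finite} we show that a normal functional is uniformly small on the non-negative $1$-Lipschitz functions that vanish on a suitable finite set. Theorem~\ref{th:normal} is deduced from this in Section~\ref{sec:proof}.

Let us fix some notation. We write $f\vee g$ for the pointwise maximum of $f$ and $g$, and put $f^+=f\vee 0$ and $f^-=(-f)\vee 0$. The set
$$
P=\{f\in\Lip_0(M): f\geq 0,\ \norm{f}_L\leq 1\}
$$
is closed under $\vee$ and under pointwise limits. Finally, $\Fin$ will be the family of finite subsets of $M$ that contain $0$, directed by inclusion.

\section{Functions that vanish on a finite set}
\label{sec:finite}

For $A\in\Fin$, define $\rho_A\in P$ by $\rho_A(x)=\min_{a\in A}d(x,a)$. If $f\in P$ vanishes on $A$, then $f(x)=f(x)-f(a)\leq d(x,a)$ for all $x\in M$ and $a\in A$. Hence
\begin{equation}
\label{eq:domination}
f\leq\rho_A\qquad\text{for every $f\in P$ that vanishes on $A$.}
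\end{equation}
Moreover, $\rho_A$ decreases as $A$ grows, and $\rho_A(x)=0$ as soon as $x\in A$. So, for any $f\in P$, the net $(f\vee\rho_A)_{A\in\Fin}$ lies in $P$ and decreases pointwise to $f$. If $\phi$ is normal, it follows that
\begin{equation}
\label{eq:limit}
\lim_{A\in\Fin}\duality{f\vee\rho_A,\phi}=\duality{f,\phi}\qquad\text{for every $f\in P$.}
\end{equation}

\begin{lemma}
\label{lm:key}
Let $\phi\in\Lip_0(M)^*$ be normal and let $\varepsilon>0$. Then there is $A\in\Fin$ such that $\abs{\duality{f,\phi}}\leq\varepsilon$ for every $f\in P$ that vanishes on $A$.
\end{lemma}

\begin{proof}
Suppose that there is no such set. By \eqref{eq:limit} with $f=0$, we can fix $A_1\in\Fin$ such that $\abs{\duality{\rho_A,\phi}}<\varepsilon/2$ for all $A\in\Fin$ containing $A_1$.

We continue recursively. Given $A_n\in\Fin$, our assumption provides $f_n\in P$ that vanishes on $A_n$ and satisfies $\abs{\duality{f_n,\phi}}>\varepsilon$. By \eqref{eq:limit}, there is $A_{n+1}\in\Fin$ containing $A_n$ such that the function
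$$
g_n=f_n\vee\rho_{A_{n+1}}\in P
$$
still satisfies $\abs{\duality{g_n,\phi}}>\varepsilon$.

We have $f_n\leq\rho_{A_n}$ by \eqref{eq:domination}, and also $\rho_{A_{n+1}}\leq\rho_{A_n}$. Therefore $\rho_{A_n}\geq g_n\geq\rho_{A_{n+1}}$ for every $n$, that is,
\begin{equation}
\label{eq:chain}
\rho_{A_1}\geq g_1\geq\rho_{A_2}\geq g_2\geq\rho_{A_3}\geq\cdots\geq 0 .
\end{equation}
This sequence lies in $P$, so it decreases pointwise to some $h\in P$. Since $\phi$ is normal, its values along \eqref{eq:chain} converge to $\duality{h,\phi}$. The terms $\rho_{A_n}$ then give $\abs{\duality{h,\phi}}\leq\varepsilon/2$, while the terms $g_n$ give $\abs{\duality{h,\phi}}\geq\varepsilon$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{th:normal}}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:normal}]
We saw in the introduction that the elements of $\lipfree{M}$ are normal. Conversely, let $\phi$ be normal and $\varepsilon>0$. Take $A\in\Fin$ as in Lemma~\ref{lm:key} and put
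$$
Y=\{f\in\Lip_0(M): f|_A=0\}=\bigcap_{a\in A}\ker\delta(a) .
$$
If $f\in Y$ and $\norm{f}_L\leq 1$, then $f^+$ and $f^-$ belong to $P$ and vanish on $A$, so
$$
\abs{\duality{f,\phi}}\leq\abs{\duality{f^+,\phi}}+\abs{\duality{f^-,\phi}}\leq 2\varepsilon .
$$
By the Hahn-Banach theorem, $\phi|_Y$ has an extension $\psi\in\Lip_0(M)^*$ with $\norm{\psi}\leq 2\varepsilon$. The functional $\phi-\psi$ vanishes on the common kernel of the finitely many functionals $\delta(a)$, $a\in A$, so it is a linear combination of them. Thus $\phi$ lies within distance $2\varepsilon$ of $\lipfree{M}$. As $\varepsilon$ was arbitrary and $\lipfree{M}$ is closed, we conclude that $\phi\in\lipfree{M}$.
\end{proof}

\end{document}
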